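\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bsalpha}{{\boldsymbol{\alpha}}}
\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsg}{{\boldsymbol{g}}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scN}{\mathcal{N}}
\newcommand{\Ma}{\scM_\bsalpha}
\newcommand{\Na}{\scN_\bsalpha}

\title{Goldman systems, bending systems,\\ and the half-angle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

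\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Nohara and Ueda
which identifies the Goldman system of a punctured sphere
with the bending system of a polygon space
when the weights add up to less than one.
The isomorphism is explicit and real analytic,
and the weights need not be generic.
\end{abstract}

\section{Introduction}

Let $n \ge 3$ and $\bsalpha = (\alpha_1, \dots, \alpha_n) \in (0,1/2)^n$,
and write $\Na$ for the moduli space of flat $SU(2)$-connections
on a sphere with $n$ punctures
whose holonomy around the $i$-th puncture has eigenvalues
$e^{\pm 2 \pi \sqrt{-1} \alpha_i}$.
By Mehta and Seshadri \cite{MS},
it is also a moduli space of parabolic bundles of rank two.
Its points can be viewed as $n$-gons in $S^3 = SU(2)$
with side lengths $2 \pi \alpha_i$.
The $n$-gons in $\bR^3$ with the same side lengths
form the \emph{polygon space} $\Ma$.

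A triangulation $\Gamma$ of a convex planar $n$-gon
singles out $n-3$ diagonals.
Their lengths define completely integrable systems
\[
 \Theta_\Gamma : \Na \to \bR^{n-3}, \qquad
 \Phi_\Gamma : \Ma \to \bR^{n-3}.
\]
The first is the \emph{Goldman system} \cite{Go, JW}
of the pair-of-pants decomposition corresponding to $\Gamma$,
which Treloar \cite{Tr} studied in terms of spherical polygons.
The second is the \emph{bending system}
of Klyachko \cite{Kl} and Kapovich and Millson \cite{KM},
whose flows are related to those of Goldman already in \cite{KM}.
Jeffrey \cite[Theorem 6.6]{Je} proved that
$\Na$ and $\Ma$ are symplectomorphic for sufficiently small $\bsalpha$,
and Kapovich, Millson, and Treloar \cite{KMT}
obtained a similar result for hyperbolic polygons.

Our aim is to give a short proof of the following theorem.

\begin{theorem}[{Nohara and Ueda \cite[Theorem 1.1]{NU}}] \label{th:main}
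Assume that $|\bsalpha| := \alpha_1 + \dots + \alpha_n < 1$.
For each triangulation $\Gamma$,
one can find a symplectomorphism $\psi : \Na \to \Ma$
with $\Phi_\Gamma \circ \psi = \Theta_\Gamma$.
\end{theorem}

For non-generic $\bsalpha$,
each space has finitely many singular points,
given by polygons contained in a geodesic.
In this case $\psi$ is a homeomorphism
which identifies the algebras of smooth functions
and restricts to a symplectomorphism of the smooth loci.

The proof in \cite[Sections 12--16]{NU},
which is the only one we know of,
deforms a generic weight $\bsalpha$ to $t \bsalpha$.
It trivializes the resulting family
by gluing extended moduli spaces
and lifting a vector field to a stratified space,
and then takes the limit $t \to 0$ with the help of Jeffrey's theorem.
We need none of these steps.
Instead, we replace each triangle of a Euclidean polygon
by the spherical triangle with the same side lengths.
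The issue is smoothness at polygons where some triangle degenerates.
It is settled by one observation:
the rotation which opens a Euclidean angle
between two sides $x$ and $z$
to the corresponding spherical angle
is conjugation by a quaternion $1 - \tau z x$,
where $\tau$ is an even analytic function of the three side lengths
as long as the perimeter is less than $2 \pi$.

Two ideas in the proof come from elsewhere.
The equation $(A e^x A^{-1})(B e^y B^{-1}) = e^{x+y}$
in Section \ref{sc:triangles}
is an integrated form of the first equation
of Kashiwara and Vergne \cite{KV}.
Solutions near the origin were given
by Rouvi\`ere \cite{Ro} for $\mathfrak{sl}_2$, and
by Alekseev and Meinrenken \cite{AM1},
using Moser's method, for quadratic Lie algebras.
Iterating a solution to handle more variables,
as we do in Section \ref{sc:gluing},
is standard in that subject; see e.g.\ \cite[Section 7]{AKKN}.
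What we supply is a closed formula for $SU(2)$
on the whole domain required by Theorem \ref{th:main}.
Secondly, we compare the symplectic forms
by means of twist flows and a reflection,
as in Wolpert's computation of the Weil--Petersson form \cite{Wo}.
Alekseev and Meinrenken \cite{AM2} characterize
an isomorphism of Gelfand--Zeitlin systems by similar conditions.

In Sections \ref{sc:bending} and \ref{sc:Goldman},
we fix conventions and recall the flows and the reflections
on the two spaces.
In Section \ref{sc:triangles},
we construct the map for triangles.
In Section \ref{sc:gluing},
we extend it to polygons by induction.
In Section \ref{sc:comparison},
we show that it is symplectic and deduce Theorem \ref{th:main}.

\section{Euclidean polygons and bending systems} \label{sc:bending}

We regard $G = SU(2)$ as the group of unit quaternions, and
$\frakg = \bR \qi + \bR \qj + \bR \qk$ as its Lie algebra,
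with the inner product
$\langle x, y \rangle = - \Re (xy) = - \frac12 \tr (xy)$.
Thus $x \in \frakg$ has eigenvalues $\pm \sqrt{-1} \, |x|$.
For any non-zero quaternion $q$, we write $\Ad_q w = q w q^{-1}$,
and let $\Ad_q$ act on tuples entry by entry.
The word \emph{analytic} means real analytic.

A tuple $\bsx = (x_1, \dots, x_m) \in \frakg^m$
is viewed as a closed $(m+1)$-gon
whose last side is $x_{m+1} = -(x_1 + \dots + x_m)$.
The polygons of perimeter less than $2 \pi$ form the open set
\[
 U_m = \{ \bsx \in \frakg^m \mid |x_1| + \dots + |x_{m+1}| < 2 \pi \}.
\]
For an interval $I \subset \{ 1, \dots, m \}$,
put $x_I = \sum_{i \in I} x_i$.
The triangle inequality gives $|x_I| < \pi$ on $U_m$.
The \emph{bending flow} $T_I^s$ applies $\Ad_{\exp(s x_I)}$
to the entries $x_i$ with $i \in I$ and keeps the others.
The \emph{reflection} is $\rho(\bsx) = - \bsx$.

From now on we assume $|\bsalpha| < 1$, so that
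\[
 \Ma = \{ \bsx \in U_{n-1} \mid
  |x_i| = 2 \pi \alpha_i, \ i = 1, \dots, n \} / G.
\]
This is the space $\scM_{\boldsymbol{w}}$ of \cite{NU},
with the symplectic structure fixed in Section 10 there.
Namely, the form $\omega_\scM$ on the smooth locus
is induced by the sum over the $n$ sides of the Kostant--Kirillov forms
\begin{equation} \label{eq:KK}
 \omega_{\mathcal{O}}([\xi, x], [\eta, x]) = \langle x, [\xi, \eta] \rangle.
\end{equation}
We label a diagonal of $\Gamma$ by the interval $I$ of sides
that it separates from the last side.
The components of $\Phi_\Gamma$ are then $\varphi_I = |x_I|$.

\begin{lemma}[cf.\ \cite{Kl, KM}] \label{lm:Euclid}
The flow $T_I^s$ on $\Ma$ has the Hamiltonian $\frac12 |x_I|^2$,
and $\rho^* \omega_\scM = - \omega_\scM$.
\end{lemma}

\begin{proof}
The first claim holds since $x_I$ is the moment map
for the action of $G$ on the sides in $I$.
The second is clear from \eqref{eq:KK}.
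\end{proof}

\section{Spherical polygons and Goldman systems} \label{sc:Goldman}

Let $\ell(g) = \cos^{-1} (\Re g) = \cos^{-1} (\frac12 \tr g)$
be the distance from $1$ to $g$ in $G = S^3$.
The exponential map is an analytic diffeomorphism
from the ball $\{ |x| < \pi \}$ onto $G \setminus \{ -1 \}$,
and its inverse satisfies $|\log g| = \ell(g)$.

A tuple $\bsg = (g_1, \dots, g_m) \in G^m$
is viewed as a closed $(m+1)$-gon
with the last side $g_{m+1} = (g_1 \cdots g_m)^{-1}$
and the vertices $p_i = g_1 \cdots g_i$, where $p_0 = p_{m+1} = 1$.
Put
\[
 V_m = \{ \bsg \in G^m \mid \ell(g_1) + \dots + \ell(g_{m+1}) < 2 \pi \},
\]
and let $g_I$ be the ordered product of the $g_i$ over an interval $I$.
As before, one has $\ell(g_I) < \pi$ on $V_m$.
The flow $T_I^s$ on $V_m$ applies $\Ad_{\exp(s \log g_I)}$
to the entries $g_i$ with $i \in I$ and keeps the others.
The reflection $\rho$ replaces each vertex $p_i$ by $p_i^{-1}$,
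that is,
\begin{equation} \label{eq:rho}
 \rho(\bsg)_i = \Ad_{p_{i-1}} g_i^{-1}.
\end{equation}
Both operations preserve side lengths and commute with the action of $G$.
One has
\[
 \Na = \{ \bsg \in V_{n-1} \mid
  \ell(g_i) = 2 \pi \alpha_i, \ i = 1, \dots, n \} / G,
\]
and the components of $\Theta_\Gamma$ are $\vartheta_I = \ell(g_I)$.

To describe the symplectic form,
let $\theta = g^{-1} dg$ and $\overline{\theta} = dg \, g^{-1}$.
For $\frakg$-valued one-forms, write
$
 \langle \kappa, \lambda \rangle (u,v)
  = \langle \kappa(u), \lambda(v) \rangle
  - \langle \kappa(v), \lambda(u) \rangle.
$
A conjugacy class in $G$ carries the two-form
\begin{equation} \label{eq:class}
 \omega_{\mathcal{C}}(\xi g - g \xi, \eta g - g \eta)
  = \tfrac12 \bigl( \langle \eta, \Ad_g \xi \rangle
   - \langle \xi, \Ad_g \eta \rangle \bigr),
\end{equation}
and a product of conjugacy classes carries the \emph{fusion form}
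\begin{equation} \label{eq:fusion}
 \omega = \sum_i \Bigl( g_i^* \omega_{\mathcal{C}}
  + \tfrac12 \langle p_{i-1}^* \theta, g_i^* \overline{\theta} \rangle \Bigr).
\end{equation}

\begin{theorem}[{Alekseev, Malkin, and Meinrenken
\cite[Sections 3, 5, 6, and 9]{AMM}; see also \cite{Tr}}] \label{th:AMM}
Let $\mu$ be the multiplication map
from a product of conjugacy classes to $G$.
\begin{enumerate}
 \item
The vector field $v_\xi$ generating $\Ad_{\exp(s \xi)}$ satisfies
$
 \iota(v_\xi) \omega
  = \frac12 \langle \mu^* (\theta + \overline{\theta}), \xi \rangle.
$
 \item
If the factors are divided into two consecutive blocks
with fusion forms $\omega', \omega''$ and products $\mu', \mu''$, then
$
 \omega = \omega' + \omega''
  + \frac12 \langle (\mu')^* \theta, (\mu'')^* \overline{\theta} \rangle.
$
 \item
For the classes $\{ \ell = 2 \pi \alpha_i \}$, $i = 1, \dots, n$,
the restriction of $\omega$ to $\mu^{-1}(1)$ induces
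the Atiyah--Bott--Goldman symplectic form $\omega_\scN$
on the smooth locus of $\Na = \mu^{-1}(1)/G$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:main} does not depend on these conventions.
Rescaling the inner product in \eqref{eq:KK}, \eqref{eq:class},
and \eqref{eq:fusion} multiplies both symplectic forms by the same constant,
and a change in the sign of one form
is undone by composing $\psi$ with the reflection of $\Ma$.

The counterpart of Lemma \ref{lm:Euclid} is also well known.
We include the verification in order to match signs and constants.

\begin{lemma}[cf.\ \cite{Go, JW, Tr}] \label{lm:sphere}
The flow $T_I^s$ on $\Na$ has the Hamiltonian $\frac12 \ell(g_I)^2$,
and $\rho^* \omega_\scN = - \omega_\scN$.
\end{lemma}

\begin{proof}
Divide the $n$ factors into those before, in, and after $I$.
The generator $v$ of $T_I^s$ moves only the middle block
and preserves the product of each block.
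Theorem \ref{th:AMM} and the Gauss lemma therefore give
\[
 \iota(v) \omega
  = \tfrac12 \langle g_I^* (\theta + \overline{\theta}), \log g_I \rangle
  = d \bigl( \tfrac12 \ell(g_I)^2 \bigr).
\]

Now fix $i$, and put $p = p_{i-1}$ and $q = p_i$.
A variation of $(p,q)$ preserving their distance has the form
$(\xi' p - p \xi, \, \xi' q - q \xi)$ with $\xi, \xi' \in \frakg$,
and it varies $g_i = p^{-1} q$ by $\xi g_i - g_i \xi$.
The forms $p^* \theta$ and $g_i^* \overline{\theta}$ take the values
$\Ad_p^{-1} \xi' - \xi$ and $\xi - \Ad_{g_i} \xi$ on it.
Hence the $i$-th summand of \eqref{eq:fusion},
evaluated on the variations given by $(\xi, \xi')$ and $(\eta, \eta')$, is
\[
 \tfrac12 \langle \xi', (\Ad_p - \Ad_q) \eta \rangle
 - \tfrac12 \langle \eta', (\Ad_p - \Ad_q) \xi \rangle.
\]
The reflection inverts $p$ and $q$,
and exchanges $\xi$ with $\xi'$ and $\eta$ with $\eta'$.
This reverses the sign of the expression.
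\end{proof}

\section{Euclidean and spherical triangles} \label{sc:triangles}

Put $S(u) = (\sin u)/u$.
On the domain $|u| + |b| < 2 \pi$, the function
\[
 f(u,b) = \sqrt{ S \Bigl( \frac{u+b}{2} \Bigr) S \Bigl( \frac{u-b}{2} \Bigr) }
\]
is positive, analytic, and even in each variable, and it satisfies
\begin{equation} \label{eq:f}
 2 (\cos b - \cos u) = (u^2 - b^2) f(u,b)^2.
\end{equation}
On the domain $|a| + |b| + |c| < 2 \pi$, set
\[
 t(a,b,c) = \frac{f(a+c,b) - f(a-c,b)}{f(a+c,b) + f(a-c,b)} \in (-1,1),
 \qquad
 \tau(a,b,c) = \frac{t(a,b,c)}{ac}.
\]
The function $t$ is odd in $a$, odd in $c$, and even in $b$.
Hence $\tau$ is analytic on the whole domain and even in each variable.
It follows that $\tau(|x|,|y|,|z|)$ is an analytic function
of $(x,y,z) \in \frakg^3$ for $|x| + |y| + |z| < 2 \pi$.
Indeed, at a point where some of $a$, $b$, $c$ vanish,
the Taylor series of $\tau$ contains only even powers of those variables.

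For $(x,y) \in U_2$, write $z = x+y$ and define the quaternion
\[
 R(x,y) = 1 - \tau(|x|,|y|,|z|) \, z x.
\]
It is non-zero since $|t| < 1$,
and it depends analytically and $G$-equivariantly on $(x,y) \in U_2$.

\begin{lemma} \label{lm:corner}
Suppose that $(x,y) \in U_2$ is a linearly independent pair.
Then $X = \Ad_{R(x,y)} x$ is the unique vector
in the half-plane $\bR z + \bR_{>0} x$ such that
\[
 |X| = |x|, \qquad \ell(e^{-X} e^z) = |y|.
\]
Moreover, one has $x = \Ad_{1 + \tau z X} X$,
where $\tau = \tau(|x|,|y|,|z|)$.
\end{lemma}

\begin{proof}
Let $(a,b,c) = (|x|,|y|,|z|)$.
After a rotation, we have $z = c \qi$ and
$x = a e^{\beta \qk} \qi = a (\qi \cos \beta + \qj \sin \beta)$
with $0 < \beta < \pi$.
The vectors of length $a$ in the half-plane are
$X' = a e^{\beta' \qk} \qi$ with $0 < \beta' < \pi$.
The equality $|z - x| = b$ and the condition $\ell(e^{-X'} e^z) = b$
are the two laws of cosines
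\[
 b^2 = a^2 + c^2 - 2 a c \cos \beta, \qquad
 \cos b = \cos a \cos c + \sin a \sin c \cos \beta',
\]
which are equivalent to the half-angle formulas
\[
 \tan^2 \frac{\beta}{2} = \frac{b^2 - (a-c)^2}{(a+c)^2 - b^2}, \qquad
 \tan^2 \frac{\beta'}{2} = \frac{\cos (a-c) - \cos b}{\cos b - \cos (a+c)}.
\]
By \eqref{eq:f}, there is exactly one solution $\beta'$, given by
\begin{equation} \label{eq:half}
 \tan \frac{\beta'}{2}
  = \frac{f(a-c,b)}{f(a+c,b)} \tan \frac{\beta}{2}
  = \frac{1-t}{1+t} \tan \frac{\beta}{2}.
\end{equation}
This says that $e^{\beta \qk/2} + t e^{-\beta \qk/2}$
is a positive multiple of $e^{\beta' \qk/2}$.
Since $z x = - a c \, e^{-\beta \qk}$,
the quaternion $R(x,y) = 1 + t e^{-\beta \qk}$
is a positive multiple of $e^{(\beta' - \beta) \qk/2}$.
Conjugation by it is the rotation about $\qk$ through $\beta' - \beta$,
so that $X = X'$.

The relation \eqref{eq:half} is invariant under
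$(\beta, \beta', t) \mapsto (\beta', \beta, -t)$.
Hence conjugation by $1 - t e^{-\beta' \qk} = 1 + \tau z X$
is the inverse rotation.
\end{proof}

Define analytic and equivariant maps
from $U_2$ to the non-zero quaternions by
\[
 A(x,y) = R(x,y), \qquad
 B(x,y) = e^{-z/2} R(y,x) \, e^{y/2}.
\]

\begin{proposition} \label{pr:triangle}
The map
\[
 F(x,y) = (g,h) := \bigl( \Ad_{A(x,y)} e^x, \, \Ad_{B(x,y)} e^y \bigr)
\]
is an analytic diffeomorphism from $U_2$ onto $V_2$,
and one has
\begin{gather}
 g h = e^{x+y}, \label{eq:product} \\
 A(-x,-y) = A(x,y), \qquad B(-x,-y) = g B(x,y). \label{eq:parity}
\end{gather}
\end{proposition}

\begin{proof}
By continuity, it is enough to prove \eqref{eq:product}
for linearly independent $x$ and $y$.
Place them as in the last proof, and put $Y = \Ad_{R(y,x)} y$.
Then $g = e^X$ and $h = e^{-z/2} e^Y e^{z/2}$,
so we must show that $e^Y$ is equal to
\[
 q = e^{z/2} e^{-X} e^{z/2}.
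\]
Apply Lemma \ref{lm:corner} to $(x,y)$ and to $(y,x)$.
Since $e^{z/2} \qj \, e^{z/2} = \qj$,
both $q$ and $e^Y$ are unit quaternions
in $\bR + \bR \qi + \bR_{<0} \qj$. Moreover,
\[
 \Re q = \Re (e^{-X} e^z) = \cos b = \Re e^Y, \qquad
 \Re (e^{-z} q) = \cos a = \Re (e^{-z} e^Y).
\]
As $\sin c \ne 0$,
they have the same coefficients of $1$ and $\qi$,
and hence $q = e^Y$.
This proves \eqref{eq:product}.
The equalities \eqref{eq:parity} follow
from $R(-x,-y) = R(x,y)$ and
\[
 B(-x,-y) = e^z B(x,y) e^{-y} = e^z h^{-1} B(x,y) = g B(x,y).
\]

By \eqref{eq:product}, $F$ preserves the three side lengths,
so that $F(U_2) \subset V_2$.
Define an analytic map $E : V_2 \to \frakg^2$ by $E(g,h) = (x, z-x)$, where
\[
 X = \log g, \quad z = \log (gh), \quad
 \tau = \tau(|X|, |\log h|, |z|), \quad
 x = \Ad_{1 + \tau z X} X.
\]
Lemma \ref{lm:corner} and continuity give $E \circ F = \mathrm{id}$.
If $(g,h) \in V_2$ is a non-commuting pair,
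then $1$, $g$, $gh$ do not lie on a great circle,
so that $\ell(g)$, $\ell(h)$, $\ell(gh)$
satisfy the strict triangle inequalities.
Hence there is $x \in \bR z + \bR_{>0} X$
with $|x| = \ell(g)$ and $|z - x| = \ell(h)$,
and the uniqueness in Lemma \ref{lm:corner} gives $F(x, z-x) = (g,h)$.
Thus $F(U_2)$ is dense in $V_2$.
By continuity, $E$ preserves the three side lengths on all of $V_2$.
It therefore takes values in $U_2$,
and $F \circ E = \mathrm{id}$ by continuity again.
\end{proof}

\section{Gluing of triangles} \label{sc:gluing}

Let $\Gamma$ be a triangulation of a convex $(m+1)$-gon.
By an \emph{edge} of $\Gamma$ we mean a side or a diagonal.
Edges are labeled by intervals:
the first $m$ sides by singletons,
the last side by $\{ 1, \dots, m \}$,
and the diagonals as in Section \ref{sc:bending}.
We allow $m = 1$, where $\Gamma$ consists of the single edge $\{ 1 \}$.

\begin{proposition} \label{pr:polygon}
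There is a $G$-equivariant analytic diffeomorphism
$\Psi = \Psi_\Gamma : U_m \to V_m$
with the following properties:
\begin{enumerate}
 \item[(i)]
If $\bsg = \Psi(\bsx)$, then
$g_1 \cdots g_m = e^{x_1 + \dots + x_m}$,
and $\ell(g_I) = |x_I|$ for every edge $I$.
 \item[(ii)]
$\Psi \circ T_I^s = T_I^s \circ \Psi$ for every edge $I$.
 \item[(iii)]
$\Psi \circ \rho = \rho \circ \Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$, starting with $\Psi = \exp$ for $m=1$.
For $m > 1$, removing the triangle which contains the last side
leaves two triangulated polygons $\Gamma'$ and $\Gamma''$,
containing the sides $1, \dots, k$ and $k+1, \dots, m$ respectively.
Split $\bsx \in U_m$ accordingly as $(\bsx', \bsx'')$,
and let $x$ and $y$ be the sums of the two blocks.
Cutting a polygon along a diagonal
produces polygons of no larger perimeter,
so that $\bsx' \in U_k$, $\bsx'' \in U_{m-k}$, and $(x,y) \in U_2$.
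Set
\begin{equation} \label{eq:Psi}
 \Psi(\bsx) = \bigl( \Ad_{A(x,y)} \Psi_{\Gamma'}(\bsx'), \,
  \Ad_{B(x,y)} \Psi_{\Gamma''}(\bsx'') \bigr).
\end{equation}
This map is analytic and equivariant.
The products of its two blocks are the two components of $F(x,y)$.
Hence (i) follows from \eqref{eq:product} and the induction hypothesis.
In particular, $\Psi(U_m) \subset V_m$.

Conversely, let $(\bsg', \bsg'') \in V_m$,
and let $g$ and $h$ be the products of the two blocks.
As above, $\bsg' \in V_k$, $\bsg'' \in V_{m-k}$, and $(g,h) \in V_2$.
Any preimage under $\Psi$ must be given by
\[
 (x,y) = F^{-1}(g,h), \quad
 \bsx' = \Psi_{\Gamma'}^{-1} \bigl( \Ad_{A(x,y)}^{-1} \bsg' \bigr), \quad
 \bsx'' = \Psi_{\Gamma''}^{-1} \bigl( \Ad_{B(x,y)}^{-1} \bsg'' \bigr).
\]
By (i), the sums of the tuples $\bsx'$ and $\bsx''$ so defined
have the exponentials $e^x$ and $e^y$.
These sums are therefore $x$ and $y$,
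all four vectors being shorter than $\pi$.
It follows that $(\bsx', \bsx'')$ has the same side lengths
as $(\bsg', \bsg'')$, lies in $U_m$, and is a preimage.
Thus $\Psi$ has an analytic inverse.

For $I = \{ 1, \dots, m \}$,
property (ii) follows from equivariance, since $\log g_I = x_I$.
Any other edge belongs to $\Gamma'$ or $\Gamma''$.
Its flow fixes $x$ and $y$ and commutes with conjugation,
so (ii) follows from \eqref{eq:Psi} by induction.
Finally, \eqref{eq:rho} gives
\[
 \rho(\bsg', \bsg'') = \bigl( \rho(\bsg'), \Ad_g \rho(\bsg'') \bigr),
\]
so (iii) follows from \eqref{eq:parity} and \eqref{eq:Psi} by induction.
\end{proof}

\section{Comparison of the symplectic forms} \label{sc:comparison}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Proposition \ref{pr:polygon} with $m = n-1$.
By (i), the map $\Psi$ induces a homeomorphism
$\Psi_\bsalpha : \Ma \to \Na$
with $\Theta_\Gamma \circ \Psi_\bsalpha = \Phi_\Gamma$.
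Smooth functions on $\Ma$ and $\Na$ are those induced
by invariant smooth functions on $U_{n-1}$ and $V_{n-1}$,
and the smooth loci consist of the polygons with stabilizer $\{ \pm 1 \}$.
Since $\Psi$ is an equivariant diffeomorphism,
$\Psi_\bsalpha$ identifies the smooth functions
and restricts to a diffeomorphism of the smooth loci.
We can thus take $\psi = \Psi_\bsalpha^{-1}$,
once we show that the closed two-form
\[
 \delta_\bsalpha = \Psi_\bsalpha^* \omega_\scN - \omega_\scM
\]
vanishes.

Consider first the open set $\Ma^\circ \subset \Ma$
where all triangles of $\Gamma$ are non-degenerate.
Such a polygon is assembled from its triangles
by choosing a dihedral angle $\chi_I$ along each diagonal $I$.
Hence the functions $(\varphi_I, \chi_I)$ identify $\Ma^\circ$
with the product of an open subset of $\bR^{n-3}$
and $(\bR / 2 \pi \bZ)^{n-3}$.
The generator of $T_I^s$ is $\pm 2 \varphi_I \, \partial / \partial \chi_I$.
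By (i), (ii), and Lemmas \ref{lm:Euclid} and \ref{lm:sphere},
it has the same Hamiltonian $\frac12 \varphi_I^2$
for $\Psi_\bsalpha^* \omega_\scN$ and for $\omega_\scM$.
Therefore $\iota(\partial / \partial \chi_I) \delta_\bsalpha = 0$
for every diagonal $I$, which means that
\[
 \delta_\bsalpha = \sum_{I,J} c_{IJ} \, d \varphi_I \wedge d \varphi_J,
 \qquad c_{IJ} = - c_{JI}.
\]
Since $\delta_\bsalpha$ is closed,
the coefficients $c_{IJ}$ do not depend on the angles.
The reflection preserves all $\varphi_I$,
so that $\rho^* \delta_\bsalpha = \delta_\bsalpha$.
On the other hand, (iii) and the same two lemmas give
$\rho^* \delta_\bsalpha = - \delta_\bsalpha$.
Hence $\delta_\bsalpha = 0$ on $\Ma^\circ$.

To reach the remaining smooth points, we let $\bsalpha$ vary.
Let $W \subset U_{n-1}$ be the open set of polygons
which have non-zero sides and are not contained in a line.
The map $(|x_1|^2, \dots, |x_n|^2) : W \to \bR^n$ is a submersion.
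Indeed, a relation $\sum \lambda_i \, d|x_i|^2 = 0$
on the space $\{ x_1 + \dots + x_n = 0 \}$
forces $\lambda_1 x_1 = \dots = \lambda_n x_n$,
and hence $\lambda_i = 0$ for all $i$.
The fibers of this submersion are the preimages
of the smooth loci of the spaces $\Ma$ with $|\bsalpha| < 1$.
The pull-backs of the $\delta_\bsalpha$
define a two-form along the fibers.
It is continuous on $W$,
because the vectors $\xi, \eta$ in \eqref{eq:KK} and \eqref{eq:class}
depend continuously on the tangent vectors they represent
when chosen orthogonal to $x$ and $\log g$ respectively.
We have shown that this form vanishes
wherever all triangles of $\Gamma$ are non-degenerate.
Such polygons are dense in $W$,
since the degeneracy of a triangle
is a non-trivial polynomial condition on $\frakg^{n-1}$.
The form therefore vanishes on all of $W$,
and $\delta_\bsalpha = 0$ for every $\bsalpha$.
\end{proof}

\end{document}
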